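\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\End}{{\operatorname{End}}}

\begin{document}

\title{On $p$-parts of character degrees: a short proof of the Yang--Qian bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $p^{e_p(G)}$ be the largest $p$-part of an irreducible character degree of $G$. Yang and Qian proved a conjecture of Moret\'o by showing that $|G:\bF(G)|_p\le p^{ke_p(G)}$ for an explicit constant $k$. We give a short proof, with their constant for $p\ge5$ and smaller constants for $p=2,3$. An elementary induction replaces the orbit theorems for solvable linear groups on which the earlier proofs depend.
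\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$. Write $p^{e_p(G)}$ for the largest $p$-part of the degree of an irreducible character of $G$. By the It\^o--Michler theorem, $e_p(G)=0$ exactly when $P$ is normal and abelian. So one expects $e_p(G)$ to measure how far $P$ is from having these two properties.

For solvable $G$, Isaacs \cite{Is71} bounded the derived length of $P$ by $2e_p(G)+1$. Moret\'o \cite[Conjecture 4]{Mo03} conjectured that $\log_p b(P)$ is always bounded in terms of $e_p(G)$, where $b(P)$ is the largest character degree of $P$. Since $b(P)\le |G:\bF(G)|_p\,p^{e_p(G)}$, it suffices to bound $|G:\bF(G)|_p$. For solvable groups, Moret\'o and Wolf \cite{MW} obtained $\log_p|G:\bF(G)|_p\le19e_p(G)$. Yang lowered the constant to $15$, and to $2.5$ for $p\ge5$ (see \cite{Y09,Y15} and \cite[Section 3]{YQ}). Taking these results as input, Yang and Qian \cite[Theorem A]{YQ} settled the general case, with the constants $7.5$, $23$ and $20$ for $p\ge5$, $p=3$ and $p=2$. Bessenrodt and Yang \cite{BY} later shortened the passage from solvable to $p$-solvable groups.

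In this paper we prove the theorem of Yang and Qian, including its solvable case, in the following form.

\begin{thmA}
Let $G$ be a finite group and $p$ a prime.
\begin{enumerate}
\item For $p\ge5$ we have $|G:\bF(G)|_p\le p^{7.5\,e_p(G)}$.
\item For $p=3$ we have $|G:\bF(G)|_p\le p^{11.5\,e_p(G)}$.
\item For $p=2$ we have $|G:\bF(G)|_p\le p^{14\,e_p(G)}$.
\end{enumerate}
\end{thmA}

The hard part of the earlier proofs is the solvable case, which rests on orbit theorems proved by a detailed analysis of primitive solvable linear groups. The difficulty is already present when a $p$-group $P$ acts faithfully on a solvable $p'$-group $N$. Moret\'o \cite{Mo05} deduced from \cite{MW} that $P$ then has an orbit of size at least $|P|^{1/19}$ on $\Irr(N)$. Recently Keller \cite{K1} obtained the best possible bound $|P|^{1/2}$, using a classification of quasiprimitive linear groups and computer calculations. In \cite{K2} he removed the solvability hypothesis by a further study of quasiprimitive groups. We need only the following weaker statement. What is new is its proof.

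\begin{thmB}
Let a $p$-group $P$ act faithfully on a solvable $p'$-group $N$. Then $|P|\le p^{c\,e_p(NP)}$, where $c=3$ if $p\ne3$ and $c=4$ if $p=3$.
\end{thmB}

Orbit theorems look for a character of an abelian normal subgroup with a small stabilizer. We choose instead a nonprincipal character whose stabilizer in a Fitting subgroup is \emph{maximal}, and apply induction to its stabilizer. Maximality ensures that the part of $P$ which ceases to act faithfully is essentially cyclic. If this cyclic group is small, we can afford to lose it. If it is large, it produces a second abelian normal subgroup, and we use a character of that subgroup instead. (The orbit theorem in Zhang's proof of Gluck's conjecture \cite{Z} also controls only part of a stabilizer, namely its nilpotent subgroups.)

Theorem B and the solvable case of Theorem A use only textbook results. For nonsolvable groups we divide $G$ into the same layers as \cite{YQ}. There we quote the odd order theorem, the orders and automorphisms of the simple groups, the distinguishing numbers of primitive permutation groups (Lemma \ref{primitive}) and a lemma of Gagola (Lemma \ref{gagola}). No result of \cite{BY,K1,K2,Mo05,MW,Y09,Y15,YQ,Z} is used.

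\section{A theorem on coprime actions}

The following notation is used throughout.
\begin{enumerate}
\item $m(G)=p^{e_p(G)}$.
\item $\bF(G)$, $\Phi(G)$ and $\bZ(G)$ are the Fitting subgroup, the Frattini subgroup and the center of $G$.
\item $G_\theta$ is the stabilizer of a character $\theta$ in $G$.
\item $c$ is as in Theorem B, and $\varepsilon=p^{c-3}$. Thus $\varepsilon=3$ if $p=3$, and $\varepsilon=1$ otherwise.
\end{enumerate}

By Clifford theory, $m(H)\le m(G)$ whenever $H$ is a quotient or a subnormal subgroup of $G$. Also $|G:G_\theta|_p\le m(G)$ for every irreducible character $\theta$ of a normal subgroup. If $G=V\rtimes L$ with $V$ abelian, then each $\nu\in\Irr(V)$ extends to $VL_\nu$, and so \cite[6.11, 6.17]{Is}
\begin{equation}\label{clifford}
|L:L_\nu|_p\,m(L_\nu)\le m(G).
\end{equation}

We use the basic facts on coprime action freely \cite[Chapters 5 and 6]{Go}. In particular, if $A$ acts coprimely on a solvable group $H$, then $H=[H,A]\bC_H(A)$ and $[H,A,A]=[H,A]$, and $A$ centralizes $H$ if it centralizes $\bF(H)$. We also recall that a group of odd order of automorphisms of a cyclic or generalized quaternion $2$-group has order $1$ or $3$.

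The first lemma is a form of Thompson's $A\times B$ lemma that keeps track of composition factors.

\begin{lemma}\label{AxB}
Let a group $A$ act on an $r$-group $X$, where $r$ is a prime, and suppose that $A$ centralizes $Y\le X$. Then every $A$-composition factor of $X$ occurs, up to $A$-isomorphism, in $\bC_X(Y)$.
\end{lemma}
\begin{proof}
Let $W$ be such a factor and let $Z$ be a minimal nontrivial $A$-invariant subgroup of $\bZ(X)$. As $Z\le\bC_X(Y)$, we may assume that $W$ is not $A$-isomorphic to $Z$. By induction on $|X|$, the factor $W$ occurs in $E/Z=\bC_{X/Z}(YZ/Z)$. The map $x\mapsto([x,y])_{y\in Y}$ is an $A$-homomorphism from $E$ to a direct power of $Z$. So $W$ occurs in its kernel, which is $\bC_X(Y)$.
\end{proof}

Part (1) of the next lemma is well known, and part (2) is a weak form of the Hall--Higman--Shult theorem.

\begin{lemma}\label{rational}
Let a $p$-group $P$ act on a $p'$-group $T$.
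\begin{enumerate}
\item The sum of any $P$-orbit on $\Irr(T)$ extends to a character of $TP$ that is rational on $P$.
\item If $P=\langle a\rangle$, and $a$ has at most two distinct eigenvalues in an irreducible complex representation of $TP$, then $a^p$ acts as a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\theta\in\Irr(T)$ has a unique extension $\hat\theta$ to $TP_\theta$ whose determinant has $p'$-order \cite[8.16]{Is}. By uniqueness, $\hat\theta$ is fixed by every Galois automorphism that fixes the $p'$-roots of unity. Hence so is the induced character $\hat\theta^{TP}$, which is therefore rational on $P$. This proves (1).

If $P$ is cyclic, every irreducible character of $TP$ over $\theta$ is the product of $\hat\theta^{TP}$ and a linear character. So in (2) we may assume that the set of eigenvalues of $a$ is closed under Galois conjugation. If it has two elements, then either $p=2$ and it is $\{\pm1\}$ or $\{\pm i\}$, or $p=3$ and it is $\{e^{\pm2\pi i/3}\}$. In each case $a^p$ is a scalar.
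\end{proof}

\begin{lemma}\label{abelian}
Let $H$ be a solvable $p'$-group and $F=\bF(H)$. Let $a\in\Aut(H)$ have $p$-power order at least $p^2$, and let $b\in\langle a\rangle$ have order $p$. Suppose that $a$ centralizes a subgroup $Y\le F$ such that every Sylow subgroup of $C=\bC_F(Y)/\bZ(Y)$ is cyclic or generalized quaternion. Then $[H,b]$ is abelian.
\end{lemma}
\begin{proof}
Let $X$ be a Sylow $r$-subgroup of $F$ with $[X,b]\ne1$. By Lemma \ref{AxB}, applied to $X\cap Y\le X$, the element $b$ acts nontrivially on the Sylow $r$-subgroup of $C$. Since $b\in\langle a^p\rangle$, this subgroup is not generalized quaternion. So it is cyclic, and $a$ acts on it as $x\mapsto x^s$, where $s$ has order $|a|\ge4$ modulo $r$. By Lemma \ref{AxB} again,
\begin{equation}\label{eigen}
\text{$a$ acts as the scalar $1$ or $s$ on every $\langle a\rangle$-composition factor of $X$.}
\end{equation}
Let $B=[X,a]$. Since $[B,a]=B$, only the scalar $s$ occurs in $B/B'$, and hence only $s^2$ occurs in $B'/[B',B]$. But $s^2\not\equiv1,s\pmod r$, so $B'=1$. It follows that $[F,b]$ is abelian.

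As $[H,b]=[H,b,b]$, it remains to show that $[H,b]\le F$. By Gasch\"utz's theorem \cite[Theorem 1.12]{MaW}, $F/\Phi(H)$ is a faithful completely reducible $H/F$-module. So it suffices to show that $[H,b]$ centralizes its Sylow $r$-subgroup $U$, for each prime $r$. This is clear if $b$ centralizes $U$. Otherwise $a$ has at most two eigenvalues on $U$, by \eqref{eigen}. By complete reducibility, $T=\bF(H/\bC_H(U))$ is an $r'$-group, so the representation of $T\langle a\rangle$ on $U$ lifts to characteristic zero. Since $T$ is faithful on $U$, Lemma \ref{rational}(2) shows that $a^p$ centralizes $T$. Hence $b$ centralizes $H/\bC_H(U)$, as required.
\end{proof}

Theorem B is the case $D=1$ of the following proposition. The subgroup $D$ is included so that the induction can pass to a maximal subgroup of $P$ in Step 1.

\begin{prop}\label{coprime}
Let a $p$-group $P$ act faithfully on a solvable $p'$-group $N$, and let $D\le\bZ(P)$ satisfy $[N,D]\le\bF(N)$. Then $|P||D|\le m(NP)^c$.
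\end{prop}
\begin{proof}
We use induction on $|NP|$, and may assume that $P\ne1$. Let $V\le N$ be a minimal normal subgroup of $NP$ and put $K=\bC_P(N/V)$. If $K=1$, we apply induction to $N/V$. So assume that $K\ne1$.

\medskip
Step 1. \emph{We may assume that $K$ acts fixed point freely on $V$.}

Let $Z=K\cap\bZ(P)$ and $1\ne z\in Z$. As $z$ is central modulo the abelian group $V$, the subgroup $\bC_V(z)$ is normal in $NP$. It is not $V$, because $z$ does not centralize $N$, so it is trivial. Thus the abelian group $Z$ acts fixed point freely on $V$, and is cyclic.

Suppose that $Z<K$, and take $x\in K$ such that $xZ$ is central of order $p$ in $P/Z$. Then $y\mapsto[x,y]$ is a nontrivial homomorphism from $P$ to $Z$, and $[x,y]^p=[x^p,y]=1$. Hence $P_0=\bC_P(x)$ has index $p$ in $P$. Moreover $D<D\langle x\rangle\le\bZ(P_0)$ and $[N,x]\le V\le\bF(N)$. By induction,
\[|P||D|\le|P_0||D\langle x\rangle|\le m(NP_0)^c\le m(NP)^c.\]
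So we may assume that $K=Z$.

Now $H=\bC_N(K)$ is a $P$-invariant complement to $V$ in $N$, and $\bC_P(H)=K$. Put $F=\bF(H)$.

\medskip
Step 2. \emph{The choice of a character of $V$.}

Let $Y$ be maximal among the subgroups of $F$ that fix a nonprincipal character of $V$, and let $U$ be the group of $Y$-invariant characters in $\Irr(V)$. By maximality, $C=\bC_F(Y)/\bZ(Y)$ acts fixed point freely on $U$. So its Sylow subgroups are cyclic or generalized quaternion \cite[Theorem 10.3.1]{Go}. Write $C=C_2\times A$, where $C_2$ is a $2$-group and $A$ is cyclic of odd order.

Choose $\nu\ne1_V$ in an irreducible $A$-submodule $W$ of $U$. Then $F_\nu=Y$. After conjugating all these choices by an element of $H$, we may assume that $Q=P_\nu$ is a Sylow $p$-subgroup of $(HP)_\nu$. Then $(HP)_\nu=H_\nu Q$, and $Q$ normalizes $Y$. Put
\[g=|P:Q|,\qquad R=\bC_Q(Y)\trianglelefteq Q.\]
By Step 1 we have $Q\cap K=1$. So $g\ge p$, and $Q$ acts faithfully on $H$.

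An element of $R$ that centralizes $C$ centralizes $\bC_F(Y)$, hence $F$ by Lemma \ref{AxB}, and hence $H$. Thus $R$ acts faithfully on $C$. Since $R$ normalizes $A$ and fixes $\nu$, it stabilizes $W$. The group $A$ acts faithfully on $W$ and spans a finite field in $\End(W)$, on which $R$ acts by field automorphisms. So $R/\bC_R(A)$ is cyclic. Also $|R:\bC_R(C_2)|\le\varepsilon$. Therefore $R$ embeds in the direct product of a cyclic group and a group of order $\varepsilon$. Let $a\in R$ have maximal order. Then $|R:\langle a\rangle|\le\varepsilon$, and the $p$th powers of the elements of $R$ form a cyclic normal subgroup of $Q$.

\medskip
Step 3. \emph{Suppose that $D\cap Q\le Q_1\le Q$ and $Y\le H_1\le H$, where $H_1$ is $Q_1$-invariant. Then}
\begin{equation}\label{main}
|P||D|\le g^2\,|Q:Q_1|\,|R\cap Q_1|\;m(H_1Q_1)^c.
\end{equation}

The subgroup $H\cap\bF(N)$ lies in $F$ and centralizes the minimal normal subgroup $V$, so it lies in $F_\nu$. Thus
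\begin{equation}\label{HD}
[H,D]\le Y.
\end{equation}
It follows that $[H,D\cap R]=[H,D\cap R,D\cap R]=1$, and so $D\cap R=1$. The kernel $J$ of the action of $Q_1$ on $H_1$ lies in $R\cap Q_1$. Hence $D\cap Q$ embeds in $\bZ(Q_1/J)$. By \eqref{HD}, the normal subgroup $[H_1,D\cap Q]$ of $H_1$ is nilpotent. Induction gives $|Q_1:J||D\cap Q|\le m(H_1Q_1)^c$. Since $|D:D\cap Q|\le g$, this implies \eqref{main}.

\medskip
Step 4. \emph{The case $|a|\le g$.}

Here $g^2|R|\le\varepsilon g^3\le g^c$. Take $H_1=H_\nu$ and $Q_1=Q$ in \eqref{main}, and apply \eqref{clifford} to $NP=V\rtimes HP$. We get
\[|P||D|\le\bigl(g\,m(H_\nu Q)\bigr)^c\le m(NP)^c.\]

Step 5. \emph{The case $|a|>g$.}

Here $|a|\ge p^2$. Let $b\in\langle a\rangle$ have order $p$. Then $\langle b\rangle\trianglelefteq Q$ by Step 2, and $M=[H,b]$ is a nontrivial abelian normal subgroup of $HQ$ by Lemma \ref{abelian}. As $[M,b]=M$, we have $\bC_M(b)=1$. Hence $HQ=M\rtimes L$, where $L=\bC_H(b)Q$.

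Since $M$ is normal in the nilpotent group $F$, we have $[M,F]<M$. So there is a nonprincipal $F$-invariant $\lambda\in\Irr(M)$. Its conjugates under $\bC_H(b)$ are also $F$-invariant. Replacing $\lambda$ by one of them, we may assume that $L_\lambda=H_1Q_1$, where $H_1=\bC_H(b)_\lambda$ and $Q_1=Q_\lambda$.

We have $Y\le H_1$, since $Y\le F$ and $b\in R$. By \eqref{HD}, $[M,D\cap Q]\le M\cap Y\le\bC_M(b)=1$, so $D\cap Q\le Q_1$. Thus Step 3 applies. As $[M,b]=M$, the element $b$ moves $\lambda$, and so $\langle a\rangle\cap Q_1=1$. Therefore $|R\cap Q_1|\le\varepsilon$, and $h=|Q:Q_1|$ satisfies $h\ge|a|>g$. Now $g^2h\varepsilon\le h^c$, so \eqref{main} and \eqref{clifford} give
\[|P||D|\le\bigl(h\,m(H_1Q_1)\bigr)^c\le m(HQ)^c\le m(NP)^c.\]
The last inequality holds because $HQ$ is subnormal in $HP\cong NP/V$.
\end{proof}

\section{An orbit theorem}

In this section $p$ is odd, and we consider orbits on the characters of a product of simple $p'$-groups. The two methods are known ones: Zsigmondy primes (compare \cite[Proposition 2.6]{MT}) and colorings, as in \cite{Do,YQ,BY}. Keller \cite[Section 5]{K2} combines them in a closely related way for conjugacy classes of $p$-nilpotent groups.

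\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple $p'$-group. Then $\Out(S)$ has a normal $p$-complement. It has at least four orbits on $\Irr(S)$, and for at least two of them the stabilizers are $p'$-groups.
\end{lemma}
\begin{proof}
By Brauer's permutation lemma \cite[6.32]{Is}, $\Out(S)$ has the same permutation character $\pi$ on $\Irr(S)$ as on the classes of $S$. By Burnside's theorem $S$ has at least four element orders, so there are at least four orbits. We may now assume that $p$ divides $|\Out(S)|$.

We use the following facts from the classification \cite[2.2.9, 2.5.12, 4.9.1]{GLS}. The group $S$ is of Lie type over a field of order $q=\ell^f$, with $\ell$ prime and $p\mid f$. The group $\Out(S)$ has a normal $p$-complement with cyclic quotient. Every subgroup of order $p$ in $\Aut(S)$ is conjugate to one generated by a field automorphism $\sigma$. The order formula for $S$ involves cyclotomic polynomials $\Phi_j$, say for $j\in J$. The prime divisors of $|S|$ are those of $q\prod_{j\in J}\Phi_j(q)$, and those of $|\bC_S(\sigma)|$ divide $q\prod_{j\in J}\Phi_j(q^{1/p})$. Since $p\nmid|S|$, the order formulas show that $p$ divides no member of $J$.

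The set $J$ contains $1$ and $2$, or $1$ and $4$ if $S$ is a Suzuki group. Let $j$ be either of these two numbers. Then $jf\ge3$. Also $jf\ne6$, since $p=3$ forces $S$ to be a Suzuki group and $f$ to be odd. By Zsigmondy's theorem, there is a prime $r_j$ modulo which $\ell$ has order $jf$. Then $q$ has order $j$ and $q^{1/p}$ has order $jp$ modulo $r_j$. So $r_j$ divides $|S|$ but not $|\bC_S(\sigma)|$. If $x\in S$ has order $r_j$, then $\bC_{\Aut(S)}(x)$ is therefore a $p'$-group. So is its image in $\Out(S)$, which is the stabilizer of the class of $x$.

Thus two orbits on classes have $p'$-stabilizers. On classes and on characters alike, the number of such orbits is $[\pi,\omega]$, where $\omega$ is a linear character of $\Out(S)$ whose kernel is the normal $p$-complement.
\end{proof}

\begin{lemma}\label{primitive}
Let $H$ be a primitive permutation group of degree $n$ that does not contain $A_n$ and is not one of $\mathrm{PGL}_2(5)$, $\mathrm{PSL}_3(2)$, $\mathrm{AGL}_3(2)$, $M_{11}$, $M_{12}$. Then the points have a coloring with at most three colors whose stabilizer in $H$ is trivial.
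\end{lemma}
\begin{proof}
See \cite[Theorem 2]{Se} and \cite[Lemma 1]{Do}. The result is tabulated in \cite[Theorem 1, Tables 1 and 2]{DHM}.
\end{proof}

\begin{lemma}\label{coloring}
Let $H$ be a $p$-solvable permutation group on a nonempty set $\Omega$. Call a coloring $\Omega\to\{1,2,3,4\}$ good if its stabilizer is a $p'$-group. Then $H$ has at least four orbits on good colorings.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$. If $H$ is intransitive, we combine good colorings of its orbits.

Suppose that $H$ is transitive with a nontrivial block system $\Delta_1,\dots,\Delta_t$. Take inequivalent good colorings $f_1,\dots,f_4$ for the group induced on $\Delta_1$ by its stabilizer. Given a good coloring $u$ for the group induced on the set of blocks, color each $\Delta_i$ by an $H$-translate of $f_{u(\Delta_i)}$. A $p$-element preserving the result preserves $u$, so it fixes every block, and then it acts trivially on every block. Inequivalent choices of $u$ give inequivalent colorings of $\Omega$, and there are four such choices.

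Finally let $H$ be primitive. If $p\nmid|H|$, we use the constant colorings. Otherwise some good coloring omits a color. For $|\Omega|\le4$ we take two color classes of size at most $2$. For $|\Omega|\ge5$ we apply Lemma \ref{primitive}, since no group excluded there is $p$-solvable of order divisible by $p$. The four color classes of this coloring do not all have the same size. So permuting the colors gives at least four different sequences of class sizes, and hence four orbits.
\end{proof}

\begin{prop}\label{orbit}
Let $G$ be a $p$-solvable group with no nontrivial solvable normal subgroup, and let $E$ be its socle. Then $|G:G_\theta|_p\ge|G|_p^{2/3}$ for some $\theta\in\Irr(E)$. In particular, $|G|_p\le m(G)^{3/2}$.
\end{prop}
\begin{proof}
We may assume that $G\ne1$. Then $\bC_G(E)=1$ and $E=S_1\times\dots\times S_n$, where the $S_i$ are nonabelian simple $p'$-groups. Let $B$ be the kernel of the action of $G$ on the set $\Omega$ of these factors. For $I\subseteq\Omega$, let $B_I\trianglelefteq B$ consist of the elements that map into the normal $p$-complement of $\Out(S)$ for every $S\in I$. Then $B_I\cap B_{\Omega\setminus I}=B_\Omega$ is a $p'$-group, so
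\[|B:B_I|_p\,|B:B_{\Omega\setminus I}|_p\ge|B|_p.\]

For each isomorphism type of factor, number four of the orbits in Lemma \ref{simple} so that the first two have $p'$-stabilizers. Given a coloring $f$ of $\Omega$, choose $\theta=\theta_1\times\dots\times\theta_n$ with $\theta_i$ in orbit number $f(S_i)$. Then $G_\theta$ preserves $f$, and $B\cap G_\theta\le B_I$ for $I=f^{-1}\{1,2\}$. Note that $|G:G_\theta|=|G:BG_\theta|\,|B:B\cap G_\theta|$.

We use three colorings: a good coloring $f$ for $G/B$, the coloring obtained from $f$ by the permutation $(1\,3)(2\,4)$ of the colors, and the constant coloring $1$. The corresponding values of $|G:G_\theta|_p$ are at least
\[|G:B|_p\,|B:B_I|_p,\qquad |G:B|_p\,|B:B_{\Omega\setminus I}|_p,\qquad |B|_p.\]
Their product is at least $|G|_p^2$, so one of them is at least $|G|_p^{2/3}$.
\end{proof}

\section{The $p$-part of $|G:\bF(G)|$ and character degrees}

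We treat solvable groups first, and then arbitrary groups. The proof of the next theorem includes a known estimate for solvable linear groups in characteristic $p$ (compare \cite{Wo}), which we derive by Schur's argument for rational characters \cite{Sc}.

\begin{theorem}\label{solvable}
If $G$ is solvable, then $\log_p|G:\bF(G)|_p\le c\left(1+\frac{p}{(p-1)^2}\right)e_p(G)$.
\end{theorem}
\begin{proof}
Since $|G:\bF(G)|_p=|G/O_p(G)|_p$, we may assume that $O_p(G)=1$. Write $O_{p',p}(G)=NP$, where $N=O_{p'}(G)$ and $P$ is a $p$-group. Then $\bC_P(N)=O_p(NP)=1$, so Theorem B gives $\log_p|P|\le c\,e_p(G)$. Let $|P/\Phi(P)|=p^d$, and let $Q$ be a Sylow $p$-subgroup of $\bar G=G/NP$. It suffices to show that $\log_p|Q|\le dp/(p-1)^2$.

Let $T=O_{p'}(\bar G)$. By the Hall--Higman lemmas \cite[Section 6.3]{Go}, $\bar G$ acts faithfully on $P/\Phi(P)$, and $\bC_{\bar G}(T)\le T$. The Brauer character of $T$ on $P/\Phi(P)$ is a faithful $Q$-invariant ordinary character of degree $d$. By Lemma \ref{rational}(1), it extends to a character $\psi$ of $TQ$ that is rational on $Q$. The kernel of $\psi$ meets $T$ trivially, so it centralizes $T$ and is trivial.

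Let $1\ne x\in Q$. The eigenvalues of $x$ other than $1$ fall into complete sets of primitive $p^i$th roots of unity. Such a set has size $(p-1)p^{i-1}$. Its contribution to $d-\psi(x)$ is $p$ if $i=1$, and is its size if $i>1$. Hence $d-\psi(x)=pj$ for an integer $j$ with $1\le j\le n$, where $n=\lfloor d/(p-1)\rfloor$. So the generalized character $\prod_{j=1}^n(\psi_Q-d+pj)$ of $Q$ vanishes off the identity, and $|Q|$ divides its degree $p^nn!$. Thus $\log_p|Q|\le n+n/(p-1)\le dp/(p-1)^2$.
\end{proof}

Put $t=2$ for $p\ge5$, $t=3$ for $p=3$, and $t=5$ for $p=2$.

\begin{lemma}\label{gagola}
If $S$ is a nonabelian simple group of order divisible by $p$, then $|\Aut(S)|_p<\theta(1)_p^{\,t}$ for some $\theta\in\Irr(S)$.
\end{lemma}
\begin{proof}
Gagola \cite[Lemma 1.2]{Ga} proved this with exponent $2$, except possibly when $p\le3$ and $S$ is $A_7$, $A_{11}$, $A_{13}$ or $M_{22}$. For these four groups, take characters of degrees $6$, $120$, $792$, $280$ respectively if $p=2$, and of degrees $6$, $45$, $792$, $45$ if $p=3$ \cite{Atlas}.
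\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ and $T$ be the largest solvable and the largest $p$-solvable normal subgroups of $G$, and write $e=e_p(G)$. Each of $e_p(R)$, $e_p(T/R)$ and $e_p(G/T)$ is at most $e$.

We have $\bF(R)=\bF(G)$. By Theorem \ref{solvable}, $\log_p|R:\bF(G)|_p$ is at most $\frac{63}{16}e$ for $p\ge5$, at most $7e$ for $p=3$, and at most $9e$ for $p=2$.

If $p$ is odd, Proposition \ref{orbit} gives $\log_p|T:R|_p\le\frac32e$. If $p=2$, then $T=R$ by the odd order theorem.

The socle of $G/T$ has trivial centralizer, and is a product $S_1\times\dots\times S_n$ of nonabelian simple groups of order divisible by $p$. Take $\theta_i\in\Irr(S_i)$ as in Lemma \ref{gagola}. Since $(n!)_p\le p^n$,
\[|G:T|_p\le\prod_{i=1}^n\bigl(p\,|\Aut(S_i)|_p\bigr)\le\prod_{i=1}^n\theta_i(1)_p^{\,t}\le p^{te}.\]

Adding the three estimates gives $\log_p|G:\bF(G)|_p\le ke$, where
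\begin{enumerate}
\item $k=\frac{63}{16}+\frac32+2<7.5$ for $p\ge5$;
\item $k=7+\frac32+3=11.5$ for $p=3$;
\item $k=9+0+5=14$ for $p=2$.\qedhere
\end{enumerate}
\end{proof}

Remark. The constants in Theorem A are not optimal. For example, Keller's theorem \cite{K1} allows $c=2$ in Theorem \ref{solvable}, at the price of a much longer proof. We have not considered the statements on class sizes and block defects in \cite{YQ}.

\end{document}
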